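\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newcommand{\e}{\epsilon}
\newcommand{\Mon}{\operatorname{Mon}}

\begin{document}

\title{Finite complete rewriting systems for special one-relation monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=\Mon\langle A\mid w=1\rangle$ be a finitely generated special one-relation monoid. We prove that $M$ has a finite complete rewriting system whenever it is not the free product of a group and a free monoid. This solves the finite complete rewriting problem for all special one-relation monoids with a non-identity idempotent. The proof first rewrites edge-paths in a graph with many vertices, and then uses one-sided units of $M$ to dispense with the vertices.
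\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite complete rewriting system} for a monoid is a finite presentation whose relations are oriented so that every sequence of substitutions terminates, and so that each element is represented by exactly one irreducible word. A monoid is \emph{special} if it has a presentation in which every relation has the form $w=1$.

It is a long-standing question whether every one-relation monoid has a finite complete rewriting system. A positive answer would solve the word problem for these monoids; see \cite{NB} for a survey. Various consequences of a positive answer are known to hold. Kobayashi \cite{Kob} showed that one-relation monoids have finite derivation type, and Gray and Steinberg \cite{GS} showed that they are of type $FP_\infty$.

More is known in the special case. Adian \cite{Adian} solved the word problem and proved that the group of units is a one-relator group. Zhang \cite{Zhang} described a complete rewriting system, which is in general infinite. The obstacle to making it finite lies in the group of units. Gray and Linton \cite{GL} have recently obtained finite systems for certain one-relator groups, in some cases after adding a free factor. They record that the problem is open for general one-relator groups.

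Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be finite and let $M=\Mon\langle A\mid w=1\rangle$. If $M$ is not the free product of a group and a free monoid, then $M$ has a finite complete rewriting system.
\end{theorem}

The hypothesis says that some letter of $w$ is not invertible in $M$, or equivalently that $M$ has an idempotent other than $1$. We do not settle the excluded case, in which the question is one about groups, and we do not treat relations $u=v$ with both sides non-empty.

The proof has two steps. Theorem \ref{thm:group} provides, for every one-relator group, a finite complete set of rules for rewriting edge-paths in a finite graph. Theorem \ref{thm:special} converts such rules for the group of units into an ordinary rewriting system for the monoid. The second step allows any finite number of special relations.

Section \ref{sec:back} sets up the rewriting of edge-paths. Section \ref{sec:hnn} deals with HNN extensions, and Section \ref{sec:magnus} applies the outcome along a Magnus hierarchy. Section \ref{sec:special} contains the passage to special monoids and the proof of Theorem \ref{thm:main}. Section \ref{sec:ex} gives examples.

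\section{Background on Rewriting Edge-Paths}\label{sec:back}

\subsection{A motivating example}

\begin{example}
The group $\mathbb Z^2=\langle a,b\rangle$ has normal forms $a^mb^n$, which display the cosets of $\langle b\rangle$. It also has normal forms $b^na^m$, which display the cosets of $\langle a\rangle$. In an HNN extension conjugating $a$ to $b$, we would like to use both.

We can do so in a graph with two vertices, each carrying loops for $a^{\pm1}$ and $b^{\pm1}$, with one kind of normal form at each vertex. An edge from one vertex to the other is pushed towards the beginning of a path, and it translates the letters that it passes. Lemma \ref{lem:merge} does this in general.
\end{example}

\subsection{Path systems: definitions}

Rewriting edge-paths is the usual way to compute with a Morse matching; see \cite{Brown} and \cite[Section 2]{FS}. We use the following version. Paths are read from left to right.

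\begin{definition}
A \emph{path system} for a group $G$ is a non-empty finite directed graph with edge labels $\lambda(e)\in G$, together with finitely many rules $p\to p'$. Here $p$ is a non-empty path, and $p'$ has the same endpoints and the same label as $p$. We require that:
\begin{enumerate}
\item there is no infinite sequence of applications of the rules to subpaths;
\item for all vertices $i,j$ and all $g\in G$, there is exactly one irreducible path $[i,g,j]$ from $i$ to $j$ with label $g$.
\end{enumerate}
\end{definition}

We may always replace the right sides of the rules by irreducible paths.

\begin{definition}
Let $X$ be a finite basis of a free subgroup of $G$. A path system \emph{extracts $X$ at the vertex $\ast$} if there are distinguished loops at $\ast$ labelled by $X^{\pm1}$, called \emph{$X$-loops}, with the following property. The irreducible paths ending at $\ast$ are exactly the paths $p\alpha$, where $p$ is irreducible and does not end with an $X$-loop, and $\alpha$ is a freely reduced word in the $X$-loops.
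\end{definition}

In this situation the paths $p$ with a given initial vertex represent each left coset of $\langle X\rangle$ exactly once. A system that extracts $X$ also extracts each subset of $X$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item A terminating set of rules still terminates if we also allow deletion of the last edge of a path.
\item Call certain edges \emph{walls}. Suppose that each rule
\begin{enumerate}
\item involves no wall, or
\item lowers the number of walls, or
\item has the form $es\to s'p$, where $s,s'$ are walls, and the edge $e$ and the path $p$ contain no wall.
\end{enumerate}
If the rules of type (a) terminate, then so does the whole set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An infinite sequence must use the rules infinitely often. Restoring the deleted edges gives an infinite sequence without deletions.

(2) In an infinite sequence the number of walls is eventually constant. The part of the path before the first wall then changes only finitely often, by (1). After that the same is true of the part between the first two walls, and so on.
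\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that path systems $Q_+$ and $Q_-$ for $G$ extract sets at the vertices $\ast_+$ and $\ast_-$, respectively. Then a single path system for $G$ extracts both sets, at two distinct vertices.
\end{lemma}

\begin{proof}
Start with $Q_+\sqcup Q_-$. For each vertex $i$ of $Q_\e$, add a wall $\kappa_i$ from $i$ to $\ast_{-\e}$ with label $1$. For each edge $e\colon i\to j$ and each vertex $i$ of $Q_\e$, add the rules
$$e\kappa_j\to\kappa_i\,[\ast_{-\e},\lambda(e),\ast_{-\e}],\qquad
\kappa_i\kappa_{\ast_{-\e}}\to[i,1,\ast_\e].$$
Lemma \ref{lem:walls} gives termination. The irreducible paths are the old ones, possibly preceded by one wall, and the lemma follows.
\end{proof}

\subsection{Path systems and free factors}

The next argument is a version of the one used for regular normal forms in \cite[Section 2]{Bodart}.

\begin{lemma}\label{lem:factor}
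If $G\ast K$ has a path system, then so does $G$.
\end{lemma}

\begin{proof}
Let $Q$ be the given system. Let $\widetilde Q$ have vertices $(\gamma,i)$, for $\gamma\in G\ast K$, and an edge from $(\gamma,i)$ to $(\gamma\lambda(e),j)$ for each $e\colon i\to j$. There is a unique irreducible path from any vertex of $\widetilde Q$ to any other.

Write $\gamma=g\gamma'$, where $g\in G$ and $\gamma'$ is trivial or begins with a syllable from $K$, and set $\pi(\gamma,i)=g$. The map $\pi$ is $G$-equivariant. If $\pi$ changes along the edge above, then $(\gamma')^{-1}$ is a product of initial syllables of $\lambda(e)$. Hence there is a finite non-empty set $S\subseteq\pi^{-1}(1)$ such that $GS$ contains both ends of each edge along which $\pi$ changes.

Define a graph with vertex set $S$. Its edges are the non-empty irreducible paths from $S$ to $GS$ with no interior vertex in $GS$. A path from $s$ to $gs'$ is regarded as an edge from $s$ to $s'$ with label $g$. There are finitely many edges, since such a path either has length one or has both ends in $S$.

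A path in the new graph expands to a path in $\widetilde Q$, and each irreducible path from $S$ to $GS$ is the expansion of exactly one new path. Let $L$ bound the lengths of the left sides in $Q$. For each new path of length at most $L$ with reducible expansion, introduce a rule replacing it by the new path whose expansion is irreducible and has the same ends. These rules terminate, because each application performs a non-empty sequence of old rules on the expansion. A new path is irreducible exactly when its expansion is.
\end{proof}

\section{Path Systems for HNN Extensions}\label{sec:hnn}

Throughout this section $X_+$, $X_-$ and $Y$ are finite subsets of a group $G$. We assume that $G$ has path systems extracting $X_+\cup Y$ and $X_-\cup Y$, and that $\phi\colon X_+\to X_-$ is a bijection with $\phi(X_+\cap Y)=X_-\cap Y$. Put
$$H=\langle G,t\mid xt=t\phi(x)\ \ (x\in X_+)\rangle,\qquad C=\langle Y\rangle,\qquad D=\langle Y,t\rangle .$$

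\subsection{The basic system}

By Lemma \ref{lem:merge}, there is a system $Q$ for $G$ that extracts $X_\e\cup Y$ at $\ast_\e$ for both signs $\e$. We take its right sides to be irreducible.

Form $P$ by adding \emph{stable edges} $t_\e\colon\ast_\e\to\ast_{-\e}$ with labels $t^\e$, and the usual rules for an HNN extension (compare \cite{HS}):
$$x\,t_\e\to t_\e\,\phi^\e(x)\quad(x\in X_\e^{\pm1}),\qquad t_\e t_{-\e}\to 1.$$
We call these \emph{pushes} and \emph{pinches}. The rules of $P$ terminate, by Lemma \ref{lem:walls}. An irreducible path has the form
\begin{equation}\label{eq:nf}
p_0\,t_{\e_1}\,p_1\cdots t_{\e_k}\,p_k,
\end{equation}
where the $p_s$ are irreducible in $Q$, the path $p_{s-1}$ does not end with an $X_{\e_s}$-loop, and no pinch applies.

If the label of \eqref{eq:nf} is $h$, then \eqref{eq:nf} traces the geodesic from $G$ to $hG$ in the Bass--Serre tree. Conversely, given the initial vertex, this geodesic determines $p_0,\e_1,\dots,p_{k-1},\e_k$ in turn. The element $h$ and the terminal vertex then determine $p_k$. So $P$ is a path system for $H$.

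\begin{lemma}\label{lem:cosets}
Fix a vertex $i$ and a sign $\e_0$. Each left coset of $D$ contains the label of exactly one irreducible path \eqref{eq:nf} starting at $i$ such that:
\begin{enumerate}
\item the path ends at $\ast_{-\e_k}$, and does not end with a $Y$-loop;
\item if $k>0$, then $p_k$ is not a (possibly empty) word in the $X_{-\e_k}$-loops.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $C\cap\langle X_\pm\rangle=\langle Y\cap X_\pm\rangle$ correspond under $\phi$, so Britton's lemma gives $D\cap G=C$. The $D$-translates of the edge from $G$ to $tG$ form a subtree $T$. The neighbours of $G$ in $T$ are the vertices $ct^{\pm1}G$, for $c\in C$.

The elements $h'\in hD$ for which $h'G$ is the vertex of $hT$ nearest to $G$ form one coset of $C$. The label $h$ of \eqref{eq:nf} is such an element if and only if $k=0$ or the last edge of the geodesic lies outside $hT$. For $k>0$, this says that $\lambda(p_k)\notin\langle X_{-\e_k}\rangle C$. Condition (1) selects one path for each coset of $C$. For that path, $\lambda(p_k)\in\langle X_{-\e_k}\rangle C$ if and only if $p_k$ is a word in the $X_{-\e_k}$-loops.
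\end{proof}

\subsection{Signs, flags, and extraction}

The conditions of Lemma \ref{lem:cosets} cannot be read from the last few edges of a path. We will record the missing information in the vertices.

\begin{proposition}[Extraction]\label{prop:extract}
If $D$ is free with finite basis $Z$, then $H$ has a path system extracting $Z$.
\end{proposition}

\begin{proof}
We first define a graph $P'$. Its vertices are the triples $(i,\e,0)$, where $i$ is a vertex of $P$ and $\e$ is a sign, and the two \emph{flagged} vertices $(\ast_{-\e},\e,1)$. We call the last two coordinates the \emph{sign} and the \emph{flag}. Each edge $e$ of $P$ has one lift $\tilde e$ at each vertex above its initial vertex, as follows.
\begin{itemize}
\item A lift of $t_\e$ sets the sign to $\e$ and reverses the flag.
\item A lift of an edge of $Q$ preserves the sign $\e$. It ends at a flagged vertex if and only if it starts at one and the edge is an $X_{-\e}$-loop.
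\end{itemize}
We also join each vertex to each other vertex above the same vertex of $P$ by a \emph{reset} with label $1$. All resets are denoted $\iota$. The rules of $P'$ are
$$\tilde p\to\tilde p'\iota\quad(p\to p'\text{ a rule of }P),\qquad
\iota\,\tilde e\to\tilde e\,\iota,\qquad \iota\,\iota\to\iota .$$
On each right side, the lifts and the reset are those that give the correct endpoints, and the reset is omitted if it is not needed. These rules terminate, as one sees by projecting to $P$. An irreducible path is a lift of an irreducible path of $P$ followed by at most one reset. Thus $P'$ is a path system for $H$.

Now add a vertex $o$ with $Z$-loops, an edge $\mu_u\colon u\to o$ for each vertex $u$ of $P'$, and an edge $\rho$ from $o$ to $u_0=(\ast_-,+,0)$. The edges $\mu_u$ and $\rho$ have label $1$. For $d\in D$, let $\hat d$ be the reduced word in the $Z$-loops with label $d$. Add the following rules, where $z\in Z^{\pm1}$ and omitted subscripts are determined by the endpoints.
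\begin{enumerate}
\item[(T1)] $zz^{-1}\to1$.
\item[(T2)] $z\rho\to\rho\,[u_0,z,u_0]$, \quad $\mu_u\rho\to[u,1,u_0]$, \quad $\rho\mu_{u_0}\to1$, with brackets taken in $P'$.
\item[(T3)] $\iota\,\mu\to\mu$.
\item[(T4)] $\mu_u\to\tilde q\,\mu$ if $u=(i,\e,0)$ and $i\ne\ast_{-\e}$, where $q=[i,1,\ast_{-\e}]$ in $Q$.
\item[(T5)] $\mu_u\to\tilde t_{-\e}\,\mu\,\widehat{t^\e}$ if $u$ is flagged and has sign $\e$.
\item[(T6)] $\tilde y\,\mu_u\to\mu\,\hat y$ if $u$ has sign $\e$ and $y$ is a $Y$-loop at $\ast_{-\e}$.
\end{enumerate}

\emph{Termination.} By Lemma \ref{lem:walls}, with $\rho$ as the wall, we may ignore $\rho$ and (T2). The only paths left to consider consist of a path $p$ in $P'$, an edge $\mu$, and some $Z$-loops. Let $\nu$ be the number of edges of $p$ that change the flag and are not lifts of stable edges, plus the flag of the last vertex of $p$. We check that no rule increases $\nu$.
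\begin{itemize}
\item Consider a lifted rule of $Q$. If its left side ends at a flagged vertex, then it consists of $X_{-\e}$-loops at that vertex, and so does its irreducible right side. Otherwise the flag is non-increasing along both sides. In either case $\nu$ is unchanged.
\item In a lifted push, the loops preserve the flag and no reset is needed. The two ends of a lifted pinch have the same flag.
\item Moving a reset past a stable edge does not affect whether it changes the flag. Moving it past another edge could increase $\nu$ only if the new flags were $1,0,1$. But then both ends of the old reset would be flagged, which is impossible. Merging two resets does not increase $\nu$.
\item Rules (T3) and (T6) delete the last edge of $p$. If this raises the last flag, then the deleted edge was counted in $\nu$. Rules (T1) and (T4) do not affect $\nu$.
\end{itemize}
Rule (T5) lowers $\nu$.

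In an infinite sequence, therefore, (T5) is eventually not used. The number of stable edges then cannot increase, so eventually there are no pinches. From then on the number of resets that change the sign cannot increase, so eventually (T3) removes no such reset. The sign of the last vertex of $p$ is now constant, and only (T4) changes the vertex of $P$ below it. Hence (T4) is used at most once more. After that, the projection of $p$ to $P$ changes only by rules of $P$ and deletions of its last edge, and so only finitely often. The remaining steps move resets to the right, remove resets, or apply (T1), and these cannot continue forever.

\emph{Irreducible paths.} In an irreducible path, $\rho$ can only be the first edge. So existence and uniqueness for paths ending in $P'$ follow from the same properties of $P'$.

The irreducible paths from a vertex $u$ of $P'$ to $o$ are the paths $\tilde p\mu\alpha$ in which $\alpha$ is freely reduced, $p$ is irreducible in $P$ and satisfies Lemma \ref{lem:cosets}(1) with $\e_0$ the sign of $u$, and $\tilde p$ ends at an unflagged vertex. We claim that these paths $p$ represent each coset of $D$ once.

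Since $p$ is irreducible, a stable edge of $\tilde p$ can start at a flagged vertex only if it is the first edge. So if $u$ is unflagged, then the condition on the last flag is exactly Lemma \ref{lem:cosets}(2). If $u$ is flagged with sign $\e$, then the list differs from that of the lemma in just one respect: each word $\beta$ in the $X_{-\e}$-loops is replaced by $t_{-\e}\phi^{-\e}(\beta)$. Here we use that $\phi$ matches the letters of $Y$. The new path has label $\beta t^{-\e}\in\beta D$, so the claim holds.

Finally, the irreducible loops at $o$ are the paths $\alpha$ and the paths $\rho\tilde p\mu\alpha$ with $p$ non-empty. The empty path at $u_0$ represents the coset $D$. So we have a path system, and it extracts $Z$ at $o$.
\end{proof}

\begin{note}\label{note:free}
Take $X_\pm=\emptyset$. We find that if $G$ has a system extracting a basis of $C$, then $G\ast\langle t\rangle$ has a system extracting any prescribed basis of $C\ast\langle t\rangle$, and hence any prescribed basis of $C$.
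\end{note}

\section{The Case of One-Relator Groups}\label{sec:magnus}

Let $G=\langle S\mid w\rangle$, where $S$ is finite and $w$ is cyclically reduced, and let $b\in S$ occur in $w$. Magnus's Freiheitssatz says that $S-\{b\}$ is a basis of a free subgroup of $G$. The induction below is a variant of the Magnus--Moldavanskii method; see \cite[Section IV.5]{LS} for both.

\begin{proposition}\label{prop:magnus}
For every free group $F$ of sufficiently large finite rank, $G\ast F$ has a path system extracting $S-\{b\}$.
\end{proposition}

\begin{proof}
By Note \ref{note:free}, it is enough to treat one $F$ and one basis of $\langle S-\{b\}\rangle$. We use induction on $|w|$ and, for fixed $|w|$, downward induction on the number of generators occurring in $w$.

If only $b$ occurs, then $G$ is the free product of a finite cyclic group and the free group on $S-\{b\}$. We start from the rule $b^{|w|}\to1$ and apply Note \ref{note:free} repeatedly.

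Otherwise choose weights $\omega\colon S\to\mathbb Z$ that give $w$ total weight zero and do not vanish on all generators occurring in $w$. If at least three generators occur, we arrange that $\omega(b)=0$. Let $t$ be a new letter, and put $x_i=t^ixt^{-i-\omega(x)}$ for $x\in S$. We think of $x_i$ as an edge from height $i$ to height $i+\omega(x)$. Reading $w$ from height $0$ expresses it as a cyclically reduced word $w_0$ in the $x_i$, with $|w_0|=|w|$.

Suppose first that some generator receives two different subscripts in $w_0$. Let $m$ and $m'$ be the least and greatest subscripts of $b$, and let $R$ bound the absolute values of all subscripts. Put
$$Y=\{x_i\mid x\ne b,\ |i|\le R\},\qquad S_0=Y\cup\{b_m,\dots,b_{m'}\},\qquad G_0=\langle S_0\mid w_0\rangle .$$
Let $\phi(x_{i+1})=x_i$ whenever both letters lie in $S_0$, and let $X_+$ and $X_-$ be the domain and image of $\phi$. Then $X_+\cup Y=S_0-\{b_m\}$ and $X_-\cup Y=S_0-\{b_{m'}\}$. By induction, for large $F$ the group $G_0\ast F$ has systems extracting these two sets. Tietze transformations identify its HNN extension along $\phi$ with $G\ast\langle t\rangle\ast F$. The subgroup $\langle Y,t\rangle$ is free on $(S-\{b\})\cup\{t\}$, so Proposition \ref{prop:extract} applies.

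Suppose now that each generator occurring in $w$ receives just one subscript, and so has a well-defined initial and terminal height. Some such generator $x\ne b$ has non-zero weight. Indeed, otherwise $w$ would involve only $b$ and one loop, and it would backtrack at one end of $b$.

Let $\theta(q)=x$ if $q$ is the terminal height of $x$, and $\theta(q)=1$ otherwise. Replace each other generator $y$ occurring in $w$, running from height $q$ to height $q'$, by $\theta(q)y\theta(q')^{-1}$. This change of basis preserves $\langle S-\{b\}\rangle$. In the new basis, $w$ is conjugate to the word obtained by deleting all letters $x^{\pm1}$. The cyclic reduction of this word is shorter than $w$. It involves the replacement of $b$, since $w$ is not conjugate into the free factor on $S-\{b\}$. So the inductive hypothesis applies.
\end{proof}

Free groups have path systems with one vertex. Combining Proposition \ref{prop:magnus} with Lemma \ref{lem:factor}, we obtain:

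\begin{theorem}\label{thm:group}
Every finitely generated one-relator group has a path system. \qed
\end{theorem}

\section{Rewriting Systems for Special Monoids}\label{sec:special}

Let $M=\Mon\langle A\mid w_1=\dots=w_k=1\rangle$, with $A$ finite, and let $G$ be its group of units. We use one known result: $G$ has a finite group presentation with $k$ relators. This is due to Adian \cite{Adian} for $k=1$ and to Makanin in general; see \cite{Zhang}.

\subsection{Normal forms over the group of units}

Let $A_0$ be the set of non-invertible letters, and let $N=G\ast A_0^*$. An element of $N$ has a unique expression
$$g_0a_1g_1\cdots a_mg_m\qquad(g_s\in G,\ a_s\in A_0).$$
We call the $a_s$ its \emph{letters} and the positions of the $g_s$ its \emph{slots}. A \emph{segment} is a factor $a_sg_s\cdots a_{s'}$ with $s\le s'$. A \emph{core} is a segment that is invertible in $M$ and has no invertible proper subsegment. A core has at least two letters.

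The next lemma recasts the overlap argument of Adian and Zhang.

\begin{lemma}\label{lem:cores}
There is a finite set $\mathcal C$ of cores such that each element of $M$ is the image of exactly one element of $N$ with no segment in $\mathcal C$.
\end{lemma}

\begin{proof}
Choose words $u_s\in A^*$ representing the members $s$ of a finite monoid generating set of $G$. Then $M$ is the quotient of $N$ by the relations $w_i=1$ and $u_s=s$. If an element of $N-G$ is invertible in $M$, then it contains a core, and replacing that core by its value in $G$ lowers the number of letters. So the above relations are equivalent to finitely many relations, each equating a core with its value. Let $\mathcal C$ be the set of cores used.

Distinct occurrences of cores have no letter in common. Indeed, neither can contain the other, and a suffix of one that is a prefix of the other would be both left and right invertible. Hence any two replacements commute. Replacements terminate, so normal forms exist and are unique.
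\end{proof}

\subsection{Hiding the vertices}

\begin{theorem}\label{thm:special}
Suppose that $M$ is not the free product of a group and a free monoid. If $G$ has a path system, then $M$ has a finite complete rewriting system.
\end{theorem}

\begin{proof}
Let $Q$ be a path system for $G$ with vertices $0,\dots,n$. If $G$ is finite, we take $n=0$, using the multiplication table. For each $i\ne0$, add a loop $1_i$ at $i$ with label $1$, use it in place of empty right sides at $i$, and add rules deleting it from any path of length two. Each triple $(i,g,j)$ is now represented by a unique irreducible path, subject to the convention that only $(0,1,0)$ is represented by an empty one.

By hypothesis $\mathcal C\ne\emptyset$. Choose a core $agd\in\mathcal C$, where $a$ is its first letter, $g\in G$, and $d$ is a segment. Let $\gamma\in G$ be its value. Choose distinct $h_1,\dots,h_n\in G$, and define elements of $N$ by
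$$r_0=\ell_0=1,\qquad r_i=ag\,h_i^{-1}ag,\qquad \ell_i=d\gamma^{-1}h_i\,d\gamma^{-1}\quad(i\ne0).$$
Then $r_i\ell_i=1$ in $M$. For $i\ne0$, let $\bar r_i$ and $\bar\ell_i$ be the segments that contain all the letters of $r_i$ and $\ell_i$. The $\bar r_i$ are distinct and have two letters each. The $\bar\ell_i$ are distinct and all have the same number of letters.

Our alphabet consists of $A_0$ and the edges of $Q$. An edge $e\colon i\to j$ represents $\ell_i\lambda(e)r_j$. Thus a non-empty path $p\colon i\to j$ represents $\ell_i\lambda(p)r_j$, and the alphabet generates $M$.

\emph{Markings.} A \emph{marking} of $E\in N$ is a set of segments with no letters in common, each designated either as a \emph{left block}, equal to some $\bar\ell_i$, or as a \emph{right block}, equal to some $\bar r_j$.

A \emph{run} of a word $W$ is a maximal non-empty factor that is a path in $Q$. Replacing each run $p\colon i\to j$ by $\ell_i\lambda(p)r_j$ gives an element $E(W)\in N$ with the same value in $M$. The factors $\ell_i$ and $r_j$ give it a marking.

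Conversely, a marked element is \emph{spelled} by the following word. Write down the letters that lie outside the blocks. At each slot not interior to a block, write an irreducible path from $i$ to $j$. Here $i$ is the index of the left block just before the slot, and $j$ is the index of the right block just after it, each being $0$ if there is no such block. The label of the path is determined by the entry in the slot.

The marked element of this word is the one we started with, except that a factor $r_i\ell_i$ disappears where two written paths join into one run. We call this a \emph{cancellation}. A word whose runs are irreducible is the spelling of its own marked element.

\emph{Moves.} We consider three moves on marked elements.
\begin{enumerate}
\item[(M1)] Replace a segment in $\mathcal C$ by its value.
\item[(M2)] Mark a segment $\bar\ell_i$ as a left block, provided that its first letter lies in no left block.
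\item[(M3)] Mark a segment $\bar r_j$ as a right block, provided that it meets no left block and its last letter lies in no right block.
\end{enumerate}
In each case, the old blocks that meet the segment are unmarked.

Moves (M2) and (M3) terminate. Indeed, (M2) lexicographically increases the indicator sequence of the first letters of left blocks. Move (M3) fixes this sequence and increases the indicator sequence of the last letters of right blocks, read from the right. Moreover, only one marking of $E$ admits neither move. Its left blocks are determined greedily from the left, and its right blocks are then determined greedily from the right among the remaining letters.

We need the following observation.
\begin{quote}
$(\dagger)$ The segment used by a move never meets a left block at the beginning of $E$ or a right block at the end of $E$.
\end{quote}
Suppose that a core meets an initial left block. It begins in a copy of $d$ and is not contained in that copy, so one of its proper prefixes is a suffix of $d$. That prefix is invertible, a contradiction. Next, suppose that a core or a segment $\bar\ell_i$ meets a final right block. Then it ends with $a$. Since it is left invertible, so is $a$. But $a$ is right invertible and is not a unit. The other cases of $(\dagger)$ follow at once from the provisos in (M2) and (M3).

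\emph{Rules.} We take the rules of $Q$. In addition, for each word $U$ of length at most $K$ and each move on its marked element, we take the rule $U\to U'$, where $U'$ spells the result. The constant $K$ is chosen below. There are finitely many rules, and all of them hold in $M$.

Let $U$ be a factor of a word $W$. The letters and blocks of $E(U)$ appear in $E(W)$, with the possible exception of an initial left block and a final right block, which are absent if $U$ begins or ends inside a run. By $(\dagger)$, the move does not involve these blocks. Also by $(\dagger)$, if $U$ begins with an edge leaving $i\ne0$, then so does $U'$, and similarly at the other end. So replacing $U$ by $U'$ performs the same move on the marked element of $W$, possibly followed by cancellations. A rule of $Q$ does not change the marked element, except possibly by a cancellation.

It follows that the rules terminate. In an infinite sequence, the number of letters of $E(W)$ would eventually be constant. There would then be no moves (M1) and no cancellations, so $E(W)$ would be constant. Only finitely many moves (M2) and (M3) could follow. After that, the rules of $Q$ would act on each run separately, and these terminate.

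\emph{Irreducible words.} Suppose that the runs of $W$ are irreducible and that a move applies to its marked element. The segment used is one of finitely many elements of $N$, so the runs at its interior slots have bounded length. Take these runs and the letters of $W$ belonging to the segment, together with the nearest edge of any other run that contributes a block meeting the segment. They form a factor $U$ of bounded length, and the same move applies to $U$. Let $K$ be such a bound.

If $W$ is irreducible, then its runs are irreducible and no move applies. By Lemma \ref{lem:cores}, the value of $W$ in $M$ determines $E(W)$. This determines the marking, and hence determines $W$. So each element of $M$ has exactly one irreducible representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Adian's theorem, the group of units is a finitely generated one-relator group. Apply Theorems \ref{thm:group} and \ref{thm:special}.
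\end{proof}

\begin{note}
The three forms of the hypothesis given in the introduction are equivalent. If all letters of $w$ are invertible, then $M$ is the free product of a group and a free monoid. In such a product, every factor of a unit is a unit and $1$ is the only idempotent. In any other case there is a core $agd$ as above, and $d\gamma^{-1}ag$ is an idempotent different from $1$.
\end{note}

\section{A Class of Examples}\label{sec:ex}

Let $v$ be any non-empty word in the letters $x_1,\dots,x_m$, and put
$$M_v=\Mon\langle p,q,x_1,\dots,x_m\mid v(px_1q,\dots,px_mq)=1\rangle .$$
Sending each $x_i$ to $1$ maps $M_v$ onto the bicyclic monoid $\Mon\langle p,q\mid pq=1\rangle$. So $p$ is not invertible, and $M_v$ has a finite complete rewriting system by Theorem \ref{thm:main}.

Suppose that $\Mon\langle x_1,\dots,x_m\mid v=1\rangle$ is a group $G$, and let $g_i\in G$ be the image of $x_i$. Then $M_v$ is the quotient of $G\ast\{p,q,x_1,\dots,x_m\}^*$ by the non-overlapping rules $px_iq\to g_i$. A normal form outside $G$ has last letter $q$ if it is left invertible, and a different last letter if it is right invertible. Hence the group of units of $M_v$ is $G$.

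Perrin and Schupp \cite{PS} showed that every one-relator group with a positive relator has a monoid presentation of this kind. Each such group is therefore the group of units of a one-relation monoid with a finite complete rewriting system.

\end{document}
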